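\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathsf b}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Asymptotics of Teichm\"uller TQFT at arbitrary cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

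\begin{document}

\begin{abstract}
Let $X$ be an ordered ideal triangulation of a hyperbolic knot complement and let $\alpha$ be an angle structure on $X$. Wong computed the semi-classical asymptotics of the Teichm\"uller TQFT partition function when the gluing equations with the cone angle of $\alpha$ have a semi-geometric solution, and gave an upper bound otherwise. We remove the geometric hypothesis. For every $X$ and $\alpha$, either the partition function vanishes identically, or its decay rate is the volume of a possibly degenerate solution of these equations. Wong's bound is strict whenever there is no semi-geometric solution. If the solutions whose volume is the decay rate are regular, we obtain an asymptotic formula in terms of their 1-loop invariants, whatever the orientations of the tetrahedra. Outside a set of measure zero, the decay rate agrees with a continuous, piecewise analytic function on the whole range of cone angles.
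\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{AK}, Andersen and Kashaev attach a partition function $\mathscr Z_\hbar(X,\alpha)$ to an ordered ideal triangulation $X$ of a knot complement with an angle structure $\alpha$. Ben Aribi and Wong \cite{BAW}, building on the case of twist knots \cite{BAGPN}, showed that for FAMED geometric triangulations it decays at the rate of the volume of a hyperbolic cone structure. The cone angle is the angular holonomy $\lambda(\alpha)$ of the longitude. Wong \cite[Theorem 1.11]{W} extended this to generalized FAMED triangulations. He bounded the decay rate from below by the volume of every angle structure with holonomy $\lambda(\alpha)$. He also gave an asymptotic formula, which shows that the bound is attained, when the gluing equations with this holonomy have a solution without negatively oriented tetrahedra.

Kambampati \cite{Ka} has since shown that the generalized FAMED condition always holds. Ge \cite{Ge} constructed geometric triangulations of complete cusped manifolds, and Hang \cite{Ha} constructed ordered ones for a large class of knots. For such triangulations Wong's geometric hypothesis holds when $\lambda(\alpha)$ is small, but it is lost once a tetrahedron becomes negatively oriented. None of these works goes beyond an inequality from that point on.

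In this paper we treat every ordered triangulation and every angle structure. We identify the decay rate as the volume of a solution of the gluing equations, possibly a degenerate one, and we prove the converse of Wong's theorem (Theorem \ref{mainZ}). We then describe how the rate depends on the cone angle (Theorem \ref{mainV}).

\subsection{Gluing equations and limit solutions}
Let $K\subset \mathbb S^3$ be a hyperbolic knot and let $X$ be an ordered ideal triangulation of its complement with $N$ tetrahedra. We use the conventions of \cite{W}. The three pairs of opposite edges of the $j$-th tetrahedron carry the parameters $z_j$, $z_j'=1/(1-z_j)$ and $z_j''=1-1/z_j$. A \emph{shape structure} $\alpha\in\mathcal S_X$ gives these pairs positive angles $\theta_j,\theta_j',\theta_j''$ with sum $\pi$. It is an \emph{angle structure}, written $\alpha\in\mathcal A_X$, if the angles add up to $2\pi$ around each edge. The partition function is defined on all of $\mathcal S_X$, and we work in this generality.

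Let $\mathbf G,\mathbf G',\mathbf G''$ be the Neumann--Zagier matrices whose rows correspond to $N-1$ edges and to a fixed normal curve $l$ representing the preferred longitude. Put
$$
H(\alpha)=\mathbf G\theta+\mathbf G'\theta'+\mathbf G''\theta''\in\R^N,\qquad
\Pi(z)=\Big(\prod_j z_j^{\mathbf G_{rj}}(z_j')^{\mathbf G'_{rj}}(z_j'')^{\mathbf G''_{rj}}\Big)_{1\le r\le N}.
$$
For an angle structure, $H(\alpha)=(2\pi,\dots,2\pi,\lambda(\alpha))$.

\begin{definition}
A \emph{solution} for $\alpha$ is a point $z\in(\C\smallsetminus\{0,1\})^N$ with $\Pi(z)=e^{iH(\alpha)}$. It is \emph{regular} if its 1-loop invariant $\tau(z)$ with respect to $l$ is non-zero. It is \emph{semi-geometric} if $\Im z_j\ge0$ for all $j$ and
$$\mathbf G\Log z+\mathbf G'\Log z'+\mathbf G''\Log z''=iH(\alpha),$$
and \emph{geometric} if moreover $\Im z_j>0$ for all $j$.

A \emph{limit solution} for $\alpha$ is a limit in $(\C P^1)^N$ of points $z^{(m)}\in(\C\smallsetminus\{0,1\})^N$ with $\Pi(z^{(m)})\to e^{iH(\alpha)}$. Its volume is $\Vol(z)=\sum_jD(z_j)$, where $D$ is the Bloch--Wigner function. We write $\cV(\alpha)$ for the set of volumes of limit solutions.
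\end{definition}

A limit solution is a solution unless one of its coordinates is $0$, $1$ or $\infty$. The set $\cV(\alpha)$ is finite (Lemma \ref{finite}).

\subsection{Asymptotics of the partition function}
Throughout, $\hbar=(\B+\B^{-1})^{-2}$ with $0<\B\le1$, and $k=\B^{-2}=\hbar^{-1}-2+O(\hbar)$. Define
$$
\rho(\alpha)=-\limsup_{\hbar\to0^+}2\pi\hbar\log|\mathscr Z_\hbar(X,\alpha)|,\qquad
V_{\max}(\alpha)=\sup\{\Vol(\beta)\mid \beta\in\mathcal S_X,\ H(\beta)=H(\alpha)\}.
$$
Let $(f,f',f'')$ be the combinatorial flattening used to define $\tau$. For a regular solution $z$ put
\begin{equation}\label{weight}
\mathrm a(z,\alpha)=\frac1{\sqrt{|\tau(z)|}}\prod_{j=1}^N|z_j|^{\frac{\theta_j'-\pi f_j'}{2\pi}}\,|z_j'|^{-\frac{\theta_j-\pi f_j}{2\pi}}.
\end{equation}

\begin{theorem}\label{mainZ}
Let $X$ be any ordered ideal triangulation of $\mathbb S^3\smallsetminus K$ and let $\alpha\in\mathcal S_X$.
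\begin{enumerate}
\item Either $\mathscr Z_\hbar(X,\alpha)=0$ for all $\hbar$, or $\rho(\alpha)\in\cV(\alpha)$.
\item We have $\rho(\alpha)\ge V_{\max}(\alpha)$. The inequality is strict if there is no semi-geometric solution for $\alpha$.
\item Suppose that $\rho(\alpha)$ is finite and that every limit solution of volume $\rho(\alpha)$ is a regular solution. Then there are finitely many such solutions $z^1,\dots,z^r$, possibly repeated, integers $n_m$ and real numbers $s_m,\phi_m$ such that
$$
|\mathscr Z_\hbar(X,\alpha)|=C_X\,e^{-k\rho(\alpha)/2\pi}\,\Big|\sum_{m=1}^r n_m\,\mathrm a(z^m,\alpha)\,e^{i(s_mk+\phi_m)}+O(\hbar)\Big|,
$$
where $C_X>0$ does not depend on $\alpha$ or $\hbar$. Moreover, there are an integer $\nu\ge0$ and a non-zero finite sum $T(k)$ of terms $Ae^{isk}$, with $s\in\R$, such that
$$|\mathscr Z_\hbar(X,\alpha)|=\hbar^{\nu}e^{-k\rho(\alpha)/2\pi}\,|T(k)+O(\hbar)|.$$
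\end{enumerate}
\end{theorem}

For angle structures, the weak inequality in (2) is Wong's. The strict inequality shows that his geometric hypothesis is necessary for the bound to be attained. The hypotheses of (3) hold for almost every shape structure.

\begin{corollary}\label{generic}
The hypotheses of Theorem \ref{mainZ}(3) hold for all $\alpha$ outside the zero set of a non-zero real-analytic function on $\mathcal S_X$. For every $\alpha\in\mathcal S_X$ there is a limit solution of volume at least $V_{\max}(\alpha)$.
\end{corollary}

Now assume $\mathcal A_X\ne\emptyset$ and let $I=\lambda(\mathcal A_X)$ be the open interval of cone angles. For angle structures, $\rho(\alpha)$ and $\cV(\alpha)$ depend only on $\lambda=\lambda(\alpha)$, and we write $\rho(\lambda)$ and $\cV(\lambda)$.

\begin{theorem}\label{mainV}
Suppose that $\mathscr Z_\hbar(X,\alpha)\neq0$ for some $\hbar$ and some $\alpha\in\mathcal A_X$. This holds, for instance, if $X$ is geometric. Then there is a continuous function $V\colon I\to\R$, real-analytic outside a finite set, such that $V(\lambda)\in\cV(\lambda)$ and $\rho(\lambda)\ge V(\lambda)$ for all $\lambda\in I$, and $\rho(\lambda)=V(\lambda)$ outside a polar set. In particular $\rho=V$ almost everywhere.
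\end{theorem}

So $V$ can leave the analytic continuation of the cone volume only at an angle where two branches of $\cV$ meet. Until then, Wong's formula survives the appearance of negatively oriented tetrahedra.

\begin{corollary}\label{persist}
Let $J\subset I$ be an open interval and let $z(\lambda)$, $\lambda\in J$, be a continuous family of regular solutions, at least one of which is geometric. Suppose that for each $\lambda\in J$ no other limit solution has the same volume as $z(\lambda)$. Then for every $\alpha\in\mathcal A_X$ with $\lambda=\lambda(\alpha)\in J$,
\begin{equation}\label{oneterm}
|\mathscr Z_\hbar(X,\alpha)|=C_X\,\mathrm a(z(\lambda),\alpha)\,e^{-k\Vol(z(\lambda))/2\pi}\big(1+O(\hbar)\big).
\end{equation}
\end{corollary}

\begin{remark}
One would like to know that $\rho(\alpha)$ is the volume of a hyperbolic cone structure for every angle structure. We neither prove nor disprove this. The exceptional set in Corollary \ref{generic} may contain $\mathcal A_X$, and there we do not exclude degenerate limit solutions in Theorem \ref{mainZ}(1). They are excluded when $V_{\max}(\alpha)>(N-1)v_3$, where $v_3$ is the volume of the regular ideal tetrahedron. We also do not exclude the vanishing alternative in Theorem \ref{mainZ}(1).
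\end{remark}

The proof pushes the integration contour along the gradient flow of the potential, as in Pham's saddle point method \cite{Ph}. Fantini and Wheeler \cite{FW} carried this out for a family of one-dimensional state integrals. In general there are three difficulties. First, the flow runs into the poles of the quantum dilogarithm. We write that function as a product of Gamma functions \cite{Sh} and replace finitely many factors by their Euler and Hankel integrals. This gives a potential in more variables with no singularity in a large ball (Proposition \ref{unfold}). Second, the flow must stay in this ball. We prove a gradient inequality of the type introduced by Cerami \cite{Ce}, with constants independent of the number of new variables (Proposition \ref{gradient}). Third, the contour may get caught on critical points whose contributions cancel. We discard such parts by the argument of P\'olya's theorem on indicator diagrams (Lemma \ref{gap}).

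\section{Preliminaries}

The letters $C$ and $c'$ denote positive constants that may change from line to line. The letter $c$ is reserved for elements of $\Z+\frac12$. The dot product is bilinear.

\subsection{Neumann--Zagier datum and 1-loop invariant}
By \cite{NZ,N}, the rational subspace
$$\Lambda=\{(\zeta,\zeta')\in\R^N\times\R^N\mid \mathbf G\zeta+\mathbf G'\zeta'-\mathbf G''(\zeta+\zeta')=0\}$$
is Lagrangian for $\omega=\sum_jd\zeta_j\wedge d\zeta_j'$. In particular $H$ is a submersion. Let $W$ be the projection of $\Lambda$ to the first factor and let $d=\dim W$. There is a real symmetric matrix $Q$ with
\begin{equation}\label{Lambda}
\Lambda=\{(\zeta,\zeta')\mid \zeta\in W,\ \zeta'-Q\zeta\in W^\perp\}.
\end{equation}
With $\mathbf A=\mathbf G-\mathbf G'$ and $\mathbf B=\mathbf G''-\mathbf G'$, the 1-loop invariant of \cite{DG} is
$$\tau(z)=\pm\tfrac12\det(\mathbf A\Delta_{z''}+\mathbf B\Delta_z^{-1})\prod_jz_j^{f_j''}(z_j'')^{-f_j},$$
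where $\Delta_w$ is the diagonal matrix with entries $w_j$. The determinant is $\prod_j z_j''$ times the Jacobian of $\log\Pi$ with respect to $\log z$. The two systems of linear equations for $\Lambda$ differ by a constant invertible matrix, and $d\log z_j'=\frac{z_j}{1-z_j}\,d\log z_j$. Hence, for a constant $C$ independent of $z$,
\begin{equation}\label{tau}
|\tau(z)|=C\,\big|\det\big((Q-\Delta_{z/(1-z)})|_W\big)\big|\prod_j|z_j|^{-f_j'}|z_j'|^{f_j-1},
\end{equation}
where the restriction is that of a bilinear form.

\subsection{Volumes of limit solutions}
The function $D(z)=\Im\Li(z)+\arg(1-z)\log|z|$ is continuous on $\C P^1$ and satisfies $dD=\log|z'|\,d\arg z-\log|z|\,d\arg z'$.

\begin{lemma}\label{finite}
The set $\cV(\alpha)$ is finite, and $\{(\alpha,s)\mid s\in\cV(\alpha)\}$ is closed in $\mathcal S_X\times\R$.
\end{lemma}

\begin{proof}
Let $\overline Y\subset(\C P^1)^N\times(\C^*)^N$ be the closure of the graph of $\Pi$. It is an irreducible variety, proper over $(\C^*)^N$, and the limit solutions form its fibre over $e^{iH(\alpha)}$. This gives the second claim.

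Blow up this fibre and normalize. Its preimage is then a finite union of irreducible divisors, and it suffices to show that $\Vol$ is constant on each of them. Near a general point of such a divisor take coordinates $(s,t)\in\C^{N-1}\times\C$ in which it is $\{t=0\}$. The vector $x=(\log z,\log z')$ is an integer vector times $\log t$ plus a holomorphic function. So $\Re x=O(|\log|t||)$ and $\partial_sx=O(1)$. Since $\Pi=e^{iH(\alpha)}$ on $\{t=0\}$, both $\Re x$ and $\partial_sx$ lie within $O(|t|)$ of $\Lambda_\C$. Now $d\Vol=-\omega(\Re x,\Im dx)$ and $\omega$ vanishes on $\Lambda$. Thus the $s$-derivatives of $\Vol$ are $O(|t\log|t||)$. Letting $t\to0$, we see that $\Vol$ is locally constant on a connected dense open subset of the divisor.
\end{proof}

\subsection{Faddeev's quantum dilogarithm}
Put $\varrho=\B+\B^{-1}$. For $\Re\B>0$ and $|\Im x|<\frac12\Re\varrho$,
\begin{equation}\label{Phi}
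\log\Phi_\B(x)=\frac14\int_{\R+i0}\frac{e^{-2ixw}}{\sinh(\B w)\sinh(w/\B)}\frac{dw}w,\qquad
\Phi_\B(x)\Phi_\B(-x)=e^{i\pi x^2+i\pi(\B^2+\B^{-2})/12}.
\end{equation}
For angles $(\theta,\theta',\theta'')$ with sum $\pi$ we set
$$\eta=\frac{\pi-\theta}{2\pi},\qquad \psi_{\theta,\theta'}(t)=\frac{e^{\varrho\theta't}}{\Phi_\B(t-i\varrho\eta)}.$$
By \cite[Section 4]{AK}, for real $\B$ and positive angles, up to a constant of modulus one,
\begin{equation}\label{Fourier}
\psi_{\theta,\theta'}(t)=\int_\R e^{2\pi ist+i\pi s^2}\psi_{\theta',\theta''}(s)\,ds.
\end{equation}

\begin{lemma}\label{bound}
Let the angles range over a small complex neighbourhood of a positive triple. For $|k|\ge1$, $|\arg k|\le2\pi/3$ and $t\in\R$, we have $|\psi_{\theta,\theta'}(t)|\le\exp(C|k|-c'|k|^{1/2}|t|)$.
\end{lemma}

\begin{proof}
Here $|\arg\B|\le\pi/3$. Put $x=t-i\varrho\eta$, so that $|\Im x|\le(\frac12-c')\Re\varrho$ and $\Re x=t+O(|k|^{1/2})$. Suppose $\Re x\le0$, and move the contour in \eqref{Phi} to $\R+i|\B|$. No pole is crossed. On this line $w/\B$ and $\B w$ are at distance at least $c'$ and $c'|\B|^2$ from $i\pi\Z$ respectively. The integrand is therefore at most $C|\B|^{-3}e^{-c'|\Re w|/|\B|}$, and $|\log\Phi_\B(x)|\le C|k|$. This gives $|\psi_{\theta,\theta'}(t)|\le\exp(C|k|+\Re(\varrho\theta')t)$. For $\Re x\ge0$ the inversion relation in \eqref{Phi} gives $|\psi_{\theta,\theta'}(t)|\le\exp(C|k|-\Re(\varrho\theta'')t)$.
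\end{proof}

Binet's formula states that, for $0<h<1$ and $\Re x>0$,
\begin{equation}\label{Binet}
\log\Gamma(x+h)=(x+h-\tfrac12)\Log x-x+\tfrac12\log2\pi+\mu_h(x),\qquad \mu_h(x)=\int_0^\infty E_h(t)e^{-xt}dt,
\end{equation}
where $E_h(t)=\frac1t\big(\frac{e^{-ht}}{1-e^{-t}}-\frac1t-\frac12+h\big)$. The function $E_h$ is holomorphic for $|t|<2\pi$, it is bounded and Lipschitz for $|\arg t|\le\pi/4$, and $E_h(0)=E_{1-h}(0)$. For $|\Re u|<\frac12$ put
$$g(u)=\frac i{2\pi}\Li(-e^{2\pi iu}),\qquad \varphi_c(u)=(c+u)\Log(1+u/c)-(c-u)\Log(1-u/c)-2u.$$
Comparing derivatives and using the product formula for the cosine, we get
\begin{equation}\label{gsum}
g(u)=-\frac{i\pi}{24}+\frac{i\pi u^2}2+u\log2+\sum_{c>0}\varphi_c(u).
\end{equation}
The next lemma is a form of Shintani's product formula \cite{Sh}.

\begin{lemma}\label{product}
For real $k\ge1$ and $|\Re u|<\frac12+\frac1{2k}$,
$$\frac1{\Phi_\B(iu/\B)}=e^{i\pi ku^2/2-i\pi(k+k^{-1})/24}\,2^{ku}\prod_{c>0}(kc)^{-2ku}\frac{\Gamma(\frac12+k(c+u))}{\Gamma(\frac12+k(c-u))}.$$
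\end{lemma}

\begin{proof}
By analyticity we may assume $|\Re u|<\frac12$. Substitute $t=2\B w$ in \eqref{Phi}. Replacing $\sinh(t/2)$ by $t/2$ gives the standard integral for $-kg(u)$. Since $E_{1/2}$ is even and $E_{1/2}(0)=-\frac1{24}$,
$$\log\Phi_\B(iu/\B)+kg(u)=\frac12\int_{\R+i0}\frac{E_{1/2}(t)e^{kut}}{\sinh(kt/2)}dt=\frac{i\pi}{24k}+\int_0^\infty E_{1/2}(t)\frac{\sinh(kut)}{\sinh(kt/2)}dt.$$
The last integral equals $\sum_{c>0}\big(\mu_{1/2}(k(c-u))-\mu_{1/2}(k(c+u))\big)$. Now apply \eqref{Binet} and \eqref{gsum}.
\end{proof}

\subsection{The Teichm\"uller TQFT of Andersen--Kashaev}
For a tetrahedron let $\varepsilon=\pm1$ be its sign and let $x_0,\dots,x_3$ be the variables of the faces opposite to its vertices. The angle $\theta$ sits on the edge $01$. The angle $\theta_{03}$ on the edge $03$ is $\theta'$ if $\varepsilon=1$ and $\theta''$ if $\varepsilon=-1$. In the normalization of \cite{W}, with products over the tetrahedra,
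\begin{align*}
\mathcal K_X(t)&=\int_{\R^{2N}}\prod e^{2\pi ix_0t}\,\delta(x_0-x_1+x_2)\,\delta(x_2-x_3+\varepsilon t)\,dx,\\
\mathscr Z_\hbar(X,\alpha)&=\int_{\R^N}\mathcal K_X(t)\prod\frac{e^{\varrho\theta_{03}\varepsilon t}}{\Phi_\B(\varepsilon(t-i\varrho\eta))^\varepsilon}\,dt .
\end{align*}

\section{Computation of the partition functions}

Define
\begin{equation}\label{Z}
Z(\alpha,k)=\int_We^{-i\pi t\cdot Qt}\prod_{j=1}^N\psi_{\theta_j,\theta_j'}(t_j)\,dt.
\end{equation}
By Lemma \ref{bound}, $Z$ is holomorphic in $(\alpha,k)$ and bounded by $e^{C|k|}$ in the range of that lemma. The following proposition is a form of Kambampati's face--edge duality \cite{Ka}. We include a proof by edge potentials, which also appear in \cite[Section 5]{Ha}.

\begin{proposition}\label{duality}
We have $|\mathscr Z_\hbar(X,\alpha)|=C|Z(\alpha,k)|$, with $C>0$ independent of $\alpha$ and $\hbar$.
\end{proposition}

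\begin{proof}
A positive tetrahedron contributes $\psi_{\theta,\theta'}(t)$ to $\mathscr Z_\hbar$. By the inversion relation, a negative one contributes $e^{i\pi t^2}\psi_{\theta,\theta'}(t)$, up to a constant of modulus one.

Write the delta functions as Fourier integrals, so that $\mathcal K_X=\int e^{2\pi i\Psi}dx\,dw\,dw'$ with
$$\Psi=\sum\big(tx_0-w(x_0-x_1+x_2)-w'(x_2-x_3+\varepsilon t)\big).$$
Let $\mathcal Z$ be the space of $(t,x,w,w')$ at which $\Psi$ is stationary in $(x,w,w')$. Putting the pairing between $x$ and $(w,w')$ in normal form gives $\mathcal K_X=C\,\delta(Lt)e^{-i\pi t\cdot Q_0t}$ for a matrix $L$ and a symmetric matrix $Q_0$ \cite[Lemma 3.1]{W}. The same normal form shows that the rows of $L$ are independent if and only if $\dim\mathcal Z=N$. It also shows that $(t,s)=(t,\partial_t\Psi)$ maps $\mathcal Z$ onto the $N$-dimensional space $\{t\in\ker L,\ s+Q_0t\in(\ker L)^\perp\}$. In view of \eqref{Lambda}, it suffices to prove that $\dim\mathcal Z=N$ and that on $\mathcal Z$ the vector
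$$(\zeta,\zeta')=\big(t,\,-s-\tfrac{1-\varepsilon}2t\big)$$
lies in $\Lambda$.

In each tetrahedron put $y_m=\varepsilon(-1)^m\partial\Psi/\partial x_m$, differentiating only the term of that tetrahedron. Glued faces have opposite values of $\varepsilon(-1)^m$, so stationarity in $x$ says that $y$ is a function on faces. Thus $\mathcal Z$ is the space of pairs $(x,y)$ of functions on faces with
$$x_0-x_1+x_2=0,\qquad y_1-y_2+y_3=0,\qquad x_3-x_2=y_0-y_1$$
in each tetrahedron, and then $\varepsilon t=x_3-x_2$ and $s=x_0+y_3$. These three equations hold exactly when there is a function $\ell$ on the six edges, unique up to a constant, with $x=\ell_{pr}-\ell_{qr}$ and $y=\ell_{pr}-\ell_{pq}$ on each face $p<q<r$. The local functions agree up to constants across faces and have no monodromy around edges. So they define a function $\ell$ on the edges of the universal cover, up to a constant, with $\ell(\gamma e)=\ell(e)+\chi(\gamma)$ for some $\chi\in H^1(\mathbb S^3\smallsetminus K;\R)\cong\R$. Conversely every such function gives a point of $\mathcal Z$. As $X$ has $N$ edges, $\dim\mathcal Z=N$.

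Put $\zeta''=-\zeta-\zeta'$. Substitution shows that for a positively oriented listing $(p,q,r,u)$ of the vertices, the member of $\zeta,\zeta',\zeta''$ attached to the edge $pq$ is
$$(\ell_{qu}-\ell_{pq}-\ell_{pu})-(\ell_{qr}-\ell_{pq}-\ell_{pr}).$$
This is a difference of two numbers attached to the two adjacent sides of the cusp triangle at $p$. Hence the signed sum along a closed normal curve $\gamma$ in the cusp telescopes to $\pm\chi(\gamma)$. It vanishes for loops around edges and for the null-homologous curve $l$. So $(\zeta,\zeta')\in\Lambda$.
\end{proof}

\begin{lemma}\label{invariance}
For real $k$, the modulus $|Z(\alpha,k)|$ depends on $\alpha$ only through $H(\alpha)$. Relabelling $(z_j,z_j',z_j'')$ cyclically in one tetrahedron, together with the angles, multiplies it by a positive constant.
\end{lemma}

\begin{proof}
If $H(\alpha)=H(\beta)$, then the first two angles of $\beta$ and $\alpha$ differ by some $(\zeta,\zeta')\in\Lambda$. In $Z(\beta,k)$ shift the contour by $-i\varrho\zeta/2\pi$. This is allowed by Lemma \ref{bound}, applied along the segment from $\beta$ to $\alpha$. Up to a phase, the integrand becomes that of $Z(\alpha,k)$ times $e^{\varrho(\zeta'-Q\zeta)\cdot t}$, and this factor is $1$ on $W$.

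The distribution $e^{-i\pi t\cdot Qt}\delta_W$ is determined up to a scalar by the linear equations of $\Lambda$, with $\zeta$ acting as $t$ and $\zeta'$ as $\frac i{2\pi}\partial_t$. The transpose of the transformation \eqref{Fourier} carries $\zeta_j'$ to $s$ and $-\zeta_j-\zeta_j'$ to $\frac i{2\pi}\partial_s$. So it carries this distribution to a non-zero multiple of the one for the relabelled data.
\end{proof}

\subsection{Potential function and its properties}
From now on $k$ is real unless stated otherwise. We use the variables
$$t=\frac i\B(v+\eta),\qquad \zeta=2\pi i(v+\eta),\qquad z_j=-e^{2\pi iv_j}=e^{\zeta_j+i\theta_j}.$$
For a non-zero constant $C_0$,
\begin{equation}\label{Zv}
Z(\alpha,k)=C_0k^{d/2}\int_{-\eta+iW}\frac{e^{i\pi k(v+\eta)\cdot Q(v+\eta)+i(k+1)\theta'\cdot(v+\eta)}}{\prod_j\Phi_\B\big(\frac i\B(v_j-\eta_j/k)\big)}\,dv.
\end{equation}
By Lemma \ref{product} and \eqref{Binet}, uniformly on compact subsets of $\{|\Re v_j|<\frac12\}$, the integrand is
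$$e^{-kF_0(v)}\,e^{i\theta'\cdot(v+\eta)}\prod_j(1-z_j)^{-\eta_j}\,\big(1+O(k^{-1})\big),$$
where
$$F_0(v)=q(v)-\sum_jg(v_j),\qquad q(v)=-i\pi(v+\eta)\cdot Q(v+\eta)-i\theta'\cdot(v+\eta).$$
We have $\partial_vF_0=\zeta'-Q\zeta$ with $\zeta'=\Log z'-i\theta'$. So the critical points of $F_0$ on $-\eta+W_\C$ are the points with $(\zeta,\zeta')\in\Lambda_\C$. By Lemma \ref{bound}, for every $R$ there is $r_0$ such that the region $|\zeta|\ge r_0$ contributes $O(e^{-kR})$ to \eqref{Zv}.

The next proof uses the convexity properties of the potential found in \cite{BAGPN,BAW} and a short gradient flow as in \cite{W}.

\begin{proposition}\label{strict}
Theorem \ref{mainZ}(2) holds. If $z$ is a geometric solution for $\alpha$, then $z$ is regular and
$|\mathscr Z_\hbar(X,\alpha)|=C_X\,\mathrm a(z,\alpha)\,e^{-k\Vol(z)/2\pi}(1+O(\hbar))$.
\end{proposition}

\begin{proof}
Let $\beta=(\beta_j,\beta_j',\beta_j'')_j$ lie in the closure of $\mathcal S_X$, with $H(\beta)=H(\alpha)$ and all $\beta_j>0$. Let $a\in W$. At the point $\zeta_j=a_j+i(\beta_j-\theta_j)$, equation \eqref{Lambda} gives
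$$2\pi\Re F_0=h(a,\beta):=\sum_j\big(\Im\Li(e^{a_j+i\beta_j})-\beta_j'a_j\big).$$
We have $\partial_{a_j}h=\arg z_j'-\beta_j'$ and $\partial_{a_j}^2h=\Im\frac{z_j}{1-z_j}$. If all angles of $\beta$ are positive, each summand is therefore strictly convex and proper in $a_j$, and its minimum is the volume of the tetrahedron with these angles. By continuity $h(a,\beta)\ge\Vol(\beta)$ in general. Since $\Im\Li(e^w)$ is harmonic, $h$ is concave in $\beta$.

Choose $\beta$ in the closure of $\mathcal S_X$ with $H(\beta)=H(\alpha)$ and $\Vol(\beta)=V_{\max}(\alpha)$. By Lemma \ref{invariance} we may relabel so that all $\beta_j>0$. Let $\chi\colon W\to[0,1]$ be smooth, compactly supported, and equal to $1$ where $h(a,\alpha)\le\Vol(\beta)+1$. Deform the contour to $\zeta_j=a_j+i\chi(a)(\beta_j-\theta_j)$. By concavity, on the new contour
$$2\pi\Re F_0\ge\chi(a)\Vol(\beta)+(1-\chi(a))h(a,\alpha)\ge\Vol(\beta),$$
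and equality can hold only on a compact set. Hence $\rho(\alpha)\ge V_{\max}(\alpha)$. On this contour $0<\arg z_j\le\pi$, so every critical point on it is a semi-geometric solution. If there is none, flow for a short time along the gradient of $\Re F_0$, cut off outside a neighbourhood of the compact set. This makes the inequality strict everywhere, and $\rho(\alpha)>V_{\max}(\alpha)$.

If $z$ is geometric, we may take $\alpha$ to be its angles. This changes neither $|Z|$ nor \eqref{weight}, because $\Lambda$ is Lagrangian. Then $\Re F_0$ has a unique minimum on the contour, at the critical point $\zeta=\log|z|$, and its Hessian there is positive definite. Laplace's method and \eqref{tau} give the formula, and this defines $C_X$.
\end{proof}

\subsection{The unfolded potential function}
Let $M\ge8$ be an integer. For one variable $v$ with $|v|<M$ and for $p=(p_c)_{|c|<M}\in\C^{2M}$, define
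$$g_M(v,p)=-\frac{i\pi}{24}+\frac{i\pi v^2}2+v\log2+\sum_{|c|<M}\big(vp_c-c(e^{p_c}-1-p_c)\big)+\sum_{c>M}\varphi_c(v).$$
This function is holomorphic, with
\begin{equation}\label{derivs}
\frac{\partial g_M}{\partial p_c}=c+v-ce^{p_c},\qquad
P:=\frac{\partial g_M}{\partial v}=i\pi v+\log2+\sum_{|c|<M}p_c+\sum_{c>M}\Log\Big(1-\frac{v^2}{c^2}\Big).
\end{equation}
If $|\Re v|<\frac12$ and $p_c=\Log(1+v/c)+s_c$, then \eqref{gsum} gives
\begin{equation}\label{fold}
g_M(v,p)=g(v)-\sum_{|c|<M}(c+v)(e^{s_c}-1-s_c).
\end{equation}
Let $n=d+2MN$ and let $\mathcal D_M$ be the $n$-dimensional domain of points $x=(v,p_1,\dots,p_N)$ with $v\in-\eta+W_\C$, $|v_j|<M/2$ and $p_j\in\C^{2M}$. We use the standard Hermitian norm. The \emph{unfolded potential} is
$$F(x)=q(v)-\sum_jg_M(v_j,p_j).$$

\begin{proposition}\label{unfold}
For each $R>0$ there is a constant $C_R$ with the following property. For all large $M$ there are a compact smooth $n$-chain $\cL\subset\mathcal D_M$ and a holomorphic function $A(x,y)$ on $\mathcal D_M\times\{|y|<\pi M\}$ such that:
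\begin{enumerate}
\item $|x|\le C_R$ and $|F(x)|\le C_R$ on $\cL$, and $\Re F\ge R+1$ on $\partial\cL$;
\item $Z(\alpha,k)=k^{n/2+1}E_\cL(k)+O(e^{-kR})$ as $k\to\infty$, where
$$E_\cL(k)=\int_\cL\int_0^Me^{-k(F(x)+y)}A(x,y)\,dy\,dx;$$
\item $A(x,0)=C_0\prod_{0<c<M}\big(\frac c{2\pi i}\big)^N\exp\big(i\theta'\cdot(v+\eta)-\sum_j\eta_jP_j+\frac12\sum_{j,c}p_{j,c}\big)$.
\end{enumerate}
The constant $C_R$ does not depend on $M$.
\end{proposition}

\begin{proof}
Choose $r_0$ so that the region $|\zeta|\ge r_0$ contributes $O(e^{-kR})$ to \eqref{Zv} and $\Re F_0\ge R+2$ there. Discard this region. Apply Lemma \ref{product} to each tetrahedron with $u=v-\eta/k$, omitting the index $j$.

For $0<c<M$, substitute $kce^{p_c}$ and $kce^{p_{-c}}$ in Euler's integral for $\Gamma$ and Hankel's integral for $1/\Gamma$. The $c$-th factor of the product becomes
$$\frac{kc}{2\pi i}\iint\exp\Big(\sum_{\pm}\big(\tfrac12-\eta+k(\pm c+v)\big)p_{\pm c}\mp kce^{p_{\pm c}}\Big)\,dp_c\,dp_{-c}.$$
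Since $\Re(1+v/c)>0$ for every $c$, we may use the contours $p_c=\Log(1+v/c)+s_c$, where $s_c\in\R$ if $c>0$ and
$$s_c\in\{\log(\phi/\sin\phi)+i\phi:\ |\phi|<\pi\}\quad\text{if }c<0.$$
On these contours $e^{s_c}-1-s_c$ is real, has the sign of $c$, and has modulus at least $c'\min(|s_c|,|s_c|^2)$.

For $c>M$ we use \eqref{Binet}. The $c$-th factor is
$$e^{k\varphi_c(v)}\,(1-v^2/c^2)^{-\eta}\exp\big(\mu_{\frac12-\eta}(k(c+v))-\mu_{\frac12+\eta}(k(c-v))\big).$$
For $|v|<M/2$, the sum over $c>M$ of the last exponents is the Laplace transform in $y$ of
$$\sum_{c>M}\Big(\frac1{c+v}E_{\frac12-\eta}\Big(\frac y{c+v}\Big)-\frac1{c-v}E_{\frac12+\eta}\Big(\frac y{c-v}\Big)\Big).$$
As $E_{\frac12-\eta}(0)=E_{\frac12+\eta}(0)$, this series converges to a function that is holomorphic for $|y|<\pi M$ and grows at most linearly on $[0,\infty)$. The prefactor in Lemma \ref{product} adds a constant multiple of $1/k$ to the exponent, which adds a constant to this function. Exponentiation corresponds to the convolution exponential, which is holomorphic on the same disc and grows at most exponentially on $[0,\infty)$. Collecting the factors, for large $k$ the integrand takes the form
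$$k^{n/2+1}e^{-kF(x)}\int_0^\infty e^{-ky}A(x,y)\,dy,$$
with $A(x,0)$ as in (3).

By \eqref{fold}, on the contour $F=F_0(v)+\sum_{j,c}(c+v_j)(e^{s_{j,c}}-1-s_{j,c})$. The point $v$ stays in a fixed compact subset of $\{|\Re v_j|<\frac12\}$. So the real part of each summand is at least $c'$ times its modulus, with $c'$ independent of $c$ and $M$. On the part of the contour where $\Re F\le R+2$, it follows that $|F|$ and $\sum|s_{j,c}|^2$ are bounded independently of $M$. So is $\sum|\Log(1+v_j/c)|^2$, and hence so is $|x|$.

Let $\cL$ be a compact polyhedral piece of the contour that contains $\{\Re F\le R+1\}$ and is contained in $\{\Re F\le R+2\}$. Then (1) holds. On the contour $\Re F$ is positive and grows at least linearly in $s$. Therefore, for $M>R+1$, both the complement of $\cL$ and the range $y\ge M$ contribute $O(e^{-kR})$. This proves (2).
\end{proof}

\subsection{A gradient inequality}
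Write $\nabla F$ for the vector of complex derivatives of $F$ in orthonormal coordinates on $\mathcal D_M$. In this subsection no constant depends on $M$.

\begin{lemma}\label{approx}
Let $|v_j|\le M-1$ for all $j$, and suppose that $\epsilon=|\nabla F(x)|\le\frac14$. Then there is $\tilde v\in\C^N$ with $|\tilde v-v|\le\epsilon$ such that the numbers $z_j=-e^{2\pi i\tilde v_j}$ are different from $1$ and
$$|\Pi(z)-e^{iH(\alpha)}|\le C\epsilon,\qquad |2\pi\Re F(x)-\Vol(z)|\le C(1+|x|)\epsilon.$$
\end{lemma}

\begin{proof}
We first treat one tetrahedron. Put $e_c=c+v-ce^{p_c}$, so that $\sum|e_c|^2\le\epsilon^2$, and put
$$U(v,p)=\Re g_M+\Im v\,\Im P.$$
If all $e_c$ vanish, then $e^P=2e^{i\pi v}\cos\pi v=1-z$ with $z=-e^{2\pi iv}$, and
\begin{equation}\label{U}
U=-D(z)/2\pi.
\end{equation}
Indeed, $U$ does not change when $2\pi i$ is added to some $p_c$. So on this locus it is a real-analytic function of $v$ on the connected set $\{|v|<M\}\smallsetminus(\Z+\frac12)$. For $|\Re v|<\frac12$ the identity follows from \eqref{fold}.

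We move $(v,p)$ to this locus in two steps. Let $c_0$ be a half-integer nearest to $-\Re v$. Then $|c+v|\ge\frac12$ for $c\ne c_0$, and $\sum_{c\ne c_0}|c+v|^{-2}\le C$.

\emph{Step 1.} For $c\ne c_0$ add $-\Log(1-e_c/(c+v))$ to $p_c$. This makes $e_c=0$. It changes $g_M$ by $O(\epsilon^2)$ and, by the Cauchy--Schwarz inequality, changes $P$ by $O(\epsilon)$.

\emph{Step 2.} Move $v$ along the segment to $\tilde v=v-e_{c_0}$, keeping $p_{c_0}$ fixed and keeping $e_c=0$ for $c\ne c_0$. At the end all $e_c$ vanish, and $z\neq1$ because $c_0+\tilde v=c_0e^{p_{c_0}}\ne0$. Along the segment
$$\frac{dP}{dv}=i\pi-\pi\tan\pi v-\frac1{c_0+v}$$
is bounded by an absolute constant, so $P$ changes by $O(\epsilon)$. Also $dg_M=P\,dv$, whence $dU=\Re P\,d\Re v+\Im v\,d\Im P$. At the endpoint,
$$|\Re P|=\big|\log|1-z|\big|\le C(1+|v|)+\big|\log|c_0e^{p_{c_0}}|\big|\le C(1+|x|).$$

So the two steps together change $U$ by $O((1+|x|)\epsilon)$.

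Now take all the tetrahedra. The function $\Re q$ is linear in $\Im v$ for fixed $\Re v$, and $i\Im v$ is tangent to $-\eta+W_\C$. Hence
$$\Re F-\Re\,dF(i\Im v)=-\sum_jU(v_j,p_j).$$
Together with \eqref{U}, this proves the second estimate. For the first, put $\zeta'=-P-i\theta'$. Then $\partial_vF=\zeta'-Q\zeta$, so $(\zeta,\zeta')$ is within $\epsilon$ of $\Lambda_\C$. After the two steps it is within $C\epsilon$ of $\Lambda_\C$, and $e^{\zeta_j}=z_je^{-i\theta_j}$ and $e^{\zeta_j'}=z_j'e^{-i\theta_j'}$. Exponentiating the equations of $\Lambda$ gives the first estimate.
\end{proof}

Call $\sigma\in\R$ a \emph{Morse level} if every limit solution of volume $2\pi\sigma$ is a regular solution. This includes the case $2\pi\sigma\notin\cV(\alpha)$.

\begin{proposition}\label{gradient}
Let $\sigma$ be a Morse level. There are $\delta,\kappa>0$, independent of $M$, such that for all $x\in\mathcal D_M$ with $|\Re F(x)-\sigma|\le2\delta$,
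\begin{equation}\label{Cerami}
(1+|x|)\,|\nabla F(x)|\ge\kappa\,|\Re F(x)-\sigma|^{1/2}.
\end{equation}
Every critical point in this region is non-degenerate and corresponds to a regular solution of volume $2\pi\sigma$.
\end{proposition}

\begin{proof}
Regular solutions are isolated in the compact set of limit solutions, so only finitely many have volume $2\pi\sigma$. Let $\mathcal U$ be a small neighbourhood of this finite set. By Lemma \ref{approx} and the compactness of $(\C P^1)^N$, there are $\delta,\kappa_0>0$ such that the conditions $(1+|x|)\epsilon\le\kappa_0$ and $|\Re F-\sigma|\le2\delta$ force $z\in\mathcal U$. It suffices to prove \eqref{Cerami} at points satisfying them. If $\mathcal U$ is empty there are no such points.

Otherwise, for small $\kappa_0$ each $v_j$ stays a fixed distance away from $\Z+\frac12$. So Step 1 above applies to all $c$, including $c_0$. It produces $p^\sharp$ with $ce^{p^\sharp_{j,c}}=c+v_j$, and $p^\sharp$ extends holomorphically in $v$ to a ball of fixed radius. The function $F^\sharp(v)=F(v,p^\sharp(v))$ differs from $F(x)$ by $O(\epsilon^2)$ at the given point, and its gradient there is $O(\epsilon)$. Its Hessian is
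\begin{equation}\label{Hess}
-2\pi i\,(Q-\Delta_{z/(1-z)})|_W,
\end{equation}
which depends only on $z$ and is uniformly invertible near $\mathcal U$ by \eqref{tau}. By the inverse function theorem, $F^\sharp$ has a critical point within distance $O(\epsilon)$, at which its value is $F(x)+O(\epsilon^2)$. This point gives one of our finitely many solutions. By Lemma \ref{approx} the critical value has real part $\sigma$. Thus $|\Re F(x)-\sigma|\le C\epsilon^2$, which proves \eqref{Cerami}.

At a critical point, the Hessian of $F$ in $p$ is diagonal with non-zero entries $c+v_j$, and its Schur complement is \eqref{Hess}. This proves the last claim.
\end{proof}

\subsection{Asymptotic expansion formula of the partition function}
Away from critical points let $Y=\overline{\nabla F}/|\nabla F|^2$, so that $dF(Y)=1$. For any compact $n$-chain $\cL_1\subset\mathcal D_M$ define $E_{\cL_1}$ as in Proposition \ref{unfold}.

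\begin{lemma}\label{gap}
Let $|F|\le M/4$ on $\cL_1$, let $-M/4\le a<b\le M/4$, and let $|y_0|\le1$. Suppose that $\Re F\ge b$ on $\partial\cL_1$, and that the points of $\cL_1$ with $a<\Re F<b$ satisfy $\Im F=y_0$ and stay away from the critical points. If $E_{\cL_1}(k)=O(e^{-ka'})$ for some $a'>a$, then $E_{\cL_1}(k)=O(e^{-kb'})$ for every $b'<b$.
\end{lemma}

\begin{proof}
The function $\mathcal C(\xi)=\int_0^\infty E_{\cL_1}(k)e^{k\xi}dk$ is holomorphic for $\Re\xi<a'$. The formula
\begin{equation}\label{Cauchy}
\mathcal C(\xi)=\int_{\cL_1}\int_0^M\frac{A(x,y)}{F(x)+y-\xi}\,dy\,dx
\end{equation}
extends it to a neighbourhood of infinity. We claim that it also extends to the strip $\Omega=\{a<\Re\xi<b\}$.

Let $\chi$ be smooth, positive on $(a,b)$ and zero elsewhere. Flow $\cL_1$ for a short time along $-i\chi(\Re F)Y$. The part over $\Omega$ is then mapped by $F$ into an arc that lies slightly below the line $\Im\xi=y_0$ and is a graph over $(a,b)$. Also replace $[0,M]$ by the polygonal path through $0$, $-iM/2$, $M-iM/2$ and $M$. By Stokes' theorem, neither change affects \eqref{Cauchy} near infinity. After both changes, $F+y$ omits the part of $\Omega$ above the arc. So \eqref{Cauchy} defines a holomorphic function $\mathcal C_+$ there. In the same way we get $\mathcal C_-$ on the part of $\Omega$ below an arc that lies slightly above the line.

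Each of $\mathcal C_\pm$ agrees with $\mathcal C$ near infinity, and hence on the part of its domain where $\Re\xi<a'$. So $\mathcal C_+=\mathcal C_-$ on the connected region between the two arcs. This proves the claim.

By \eqref{Cauchy}, $E_{\cL_1}(k)=-\frac1{2\pi i}\oint\mathcal C(\xi)e^{-k\xi}d\xi$, where the integral is taken around a large rectangle. We may now move the left side of the rectangle to $\Re\xi=b'$.
\end{proof}

\begin{proposition}\label{expansion}
Let $\sigma\ge0$ be a Morse level for $\alpha$. There are $\delta,\delta'>0$, an integer $n$ and finitely many integers $n_m$ with the following property. For every $\alpha'\in\mathcal S_X$ close to $\alpha$ with $\rho(\alpha')>2\pi(\sigma-\delta/2)$,
\begin{equation}\label{thimbles}
Z(\alpha',k)=\sum_mn_m\,e^{-kS_m}\,k^{n/2+1}\int_0^{\delta'}e^{-ky}y^{n/2}B_m(y)\,dy+O\big(e^{-k(\sigma+\delta'/2)}\big).
\end{equation}
Here $B_m$ is holomorphic on $\{|y|\le\delta'\}$, and $S_m$ and $B_m$ depend analytically on $\alpha'$. Each term belongs to a regular solution $z^m$ for $\alpha'$, which depends analytically on $\alpha'$ and has volume $2\pi\sigma$ at $\alpha'=\alpha$. We have $2\pi\Re S_m=\Vol(z^m)$, and
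$$C\,\Gamma(n/2+1)\,|B_m(0)|=C_X\,\mathrm a(z^m,\alpha'),$$
where $C$ is the constant of Proposition \ref{duality}.
\end{proposition}

\begin{proof}
Take $\delta\le1$ and $\kappa$ from Proposition \ref{gradient}, and apply Proposition \ref{unfold} with $R=\sigma+3$. We will move points along complex multiples of $Y$, within the region $|\Re F-\sigma|\le2\delta$. By \eqref{Cerami}, along any such path
\begin{equation}\label{drift}
|d\log(1+|x|)|\le\kappa^{-1}|\Re F-\sigma|^{-1/2}\,|dF|.
\end{equation}
Each point is moved at most three times. Each time, $F$ runs either along a horizontal segment, or along a segment of length at most $C_R+R$ on which $|\Re F-\sigma|\ge\delta$. The right side of \eqref{drift} has bounded integral along such segments. Hence $|x|$ and $|F|$ remain below a constant $r$ that does not depend on $M$. We fix $M>8(r+R)$, large enough for Proposition \ref{unfold}. All moves then take place in a compact subset of $\mathcal D_M$. This subset contains finitely many critical points $x_m$ with $|\Re F-\sigma|\le2\delta$, and their values $S_m$ have real part $\sigma$.

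\emph{Splitting the contour.} Choose $y_0\in[0,1]$ different from all $\Im S_m$. Subdivide so that $\cL=\cL_-+\cL_+$, with $\Re F\le\sigma-\delta$ on $\cL_-$ and $\Re F\ge\sigma-2\delta$ on $\cL_+$. The cycle $\partial\cL_-$ satisfies both inequalities. Move each of its points so that $F$ runs straight to $\sigma-\delta+iy_0$, and then horizontally to $\sigma+\delta+iy_0$. No critical point is met. Attach the chain swept out in this way to $\cL_-$ and call the result $\cL_1$. Its boundary lies in $\{\Re F=\sigma+\delta\}$, and it satisfies the geometric hypotheses of Lemma \ref{gap} with $a=\sigma-\delta$ and $b=\sigma+\delta$.

The chain $\cL_2=\cL-\cL_1$ lies in $\{\Re F\ge\sigma-2\delta\}$, and its boundary lies in $\{\Re F\ge\sigma+\delta\}$. Push it along the gradient flow of $\Re F$, cut off at the level $\sigma+\delta$. For small $\delta'<\delta/2$, after a finite time it lies in the union of $\{\Re F\ge\sigma+\delta'\}$ and Morse charts at the points $x_m$. In these charts $F=S_m+s_1^2+\dots+s_n^2$. By Morse theory, $\cL_2$ is homologous modulo $\{\Re F\ge\sigma+\delta'\}$ to $\sum n_mD_m$, where $n_m\in\Z$ and $D_m=\{s\in\R^n:|s|^2\le\delta'\}$. By Stokes' theorem,
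\begin{equation}\label{split}
E_\cL=E_{\cL_1}+\sum_mn_mE_{D_m}+O(e^{-k(\sigma+\delta')}).
\end{equation}

\emph{The case $\alpha'=\alpha$.} We have $E_{D_m}=O(e^{-k\sigma})$. So the assumption on $\rho$ gives $E_{\cL_1}=O(e^{-k(\sigma-\delta/2)})$. By Lemma \ref{gap}, $E_{\cL_1}=O(e^{-k(\sigma+\delta')})$. Write $A_m(s,y)$ for $A$ times the Jacobian of the $m$-th Morse chart. Scaling $s$ by $\sqrt y$ and using the symmetry $s\mapsto-s$ shows that
$$\int_{|s|^2\le y}A_m(s,y-|s|^2)\,ds=y^{n/2}B_m(y)$$
with $B_m$ holomorphic. This proves \eqref{thimbles}.

The number $\Gamma(n/2+1)B_m(0)$ is the usual saddle point coefficient $\pm(2\pi)^{n/2}A(x_m,0)(\det\operatorname{Hess}F)^{-1/2}$. We compute its modulus from Proposition \ref{unfold}(3). The variable $p_{j,c}$ contributes
$$\Big|\frac c{2\pi}\Big|^{1/2}\,|e^{p_{j,c}/2}|\,\Big|\frac{2\pi}{c+v_j}\Big|^{1/2}=1.$$
What remains is $\prod_j|z_j|^{\theta_j'/2\pi}|z_j'|^{\eta_j}$ times the Gaussian factor of \eqref{Hess}. This is the same expression in $z$ as in Proposition \ref{strict}, and by \eqref{tau} it gives the stated modulus.

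\emph{Nearby $\alpha'$.} Use $\zeta$ as a coordinate, so that the affine space does not depend on the angles. The functions $F$ and $A$ depend analytically on $\alpha'$, and the contour of Proposition \ref{unfold} depends continuously on it. All chains used above are compact. So \eqref{split} holds for $\alpha'$ close to $\alpha$, with the same $n_m$, with the Morse discs of the new potential, and with $3\delta'/4$ in place of $\delta'$ in the error term. A small displacement along $iY$ restores the condition $\Im F=y_0$ on the part of $\cL_1$ where $|\Re F-\sigma|\le3\delta/4$. Apply Lemma \ref{gap} with $a=\sigma-3\delta/4$ and $b=\sigma+3\delta/4$, and conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainZ}]
Part (2) was proved in Proposition \ref{strict}. In particular $\rho(\alpha)>0$.

Suppose that $\rho(\alpha)=\infty$. The function $Z(\alpha,\cdot)$ has exponential type in the sector $|\arg k|\le2\pi/3$, and its Phragm\'en--Lindel\"of indicator is $-\infty$ in the direction $0$. So the indicator is $-\infty$ throughout the open sector. Thus $Z$ is bounded on $\{\Re k\ge1\}$ and decays faster than every exponential along the real axis. This forces $Z\equiv0$.

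Suppose that $\rho(\alpha)$ is finite and put $\sigma=\rho(\alpha)/2\pi$. If $\rho(\alpha)\notin\cV(\alpha)$, then $\sigma$ is a Morse level and the sum in \eqref{thimbles} is empty. This gives $\rho(\alpha)>2\pi\sigma$, a contradiction. So (1) holds.

Under the hypothesis of (3), $\sigma$ is again a Morse level, and Watson's lemma applied to \eqref{thimbles} gives the first formula. For the second, add up the functions $n_mB_m$ that have the same $S_m$. These sums cannot all vanish identically, since otherwise $\rho(\alpha)>2\pi\sigma$. Let $\nu$ be the least of their orders of vanishing at $0$, and apply Watson's lemma again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $\overline Y$ be as in Lemma \ref{finite}. The points of $\overline Y$ with a coordinate $z_j\in\{0,1,\infty\}$ form a variety of dimension less than $N$. Its image in $(\C^*)^N$, together with the critical values of $\Pi$, lies in the zero set of a non-zero polynomial $\mathsf p$. Since $H$ is a submersion, the real-analytic function $\mathsf p(e^{iH(\alpha)})$ is not identically zero. Where it is non-zero, all limit solutions are regular solutions.

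If all angles equal $\pi/3$, then $z_j=e^{i\pi/3}$ is a geometric solution. By Proposition \ref{strict}, $Z(\cdot,k_0)$ is not identically zero for some $k_0$. The function $\mathsf p(e^{iH(\alpha)})Z(\alpha,k_0)$ proves the first claim.

Now let $H(\beta)=H(\alpha)$, and approximate $\beta$ by points $\beta'$ outside the zero set of this function. By Theorem \ref{mainZ}(1) and (2), $\cV(\beta')$ has an element that is at least $\Vol(\beta')$. The second claim follows from Lemma \ref{finite}.
\end{proof}

\section{Dependence on the cone angle}

We use two facts from potential theory \cite[Chapter 3]{Ra}, \cite[Chapters 5 and 7]{AG}. First, let $u$ be the upper limit of a sequence of subharmonic functions on a disc that is uniformly bounded above. Then its upper semicontinuous regularization $u^*$ is subharmonic or identically $-\infty$, and $u=u^*$ outside a polar set. Second, an interval with a polar set removed is not thin at its endpoints.

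\begin{proof}[Proof of Theorem \ref{mainV}]
If $X$ is geometric, the hypothesis holds by Proposition \ref{strict}.

Near a point of $I$ choose an affine family of angle structures $\alpha(\lambda)$ with holonomy $\lambda$, and extend it to a small complex disc. By Lemma \ref{bound}, the subharmonic functions
$$u_m(\lambda)=\sup_{m\le k\le m+1}\frac{2\pi}k\log|Z(\alpha(\lambda),k)|$$
are uniformly bounded above. Their upper limit $u$ equals $-\rho$ on the real axis. Put $V=-u^*$ there. Then $V$ is lower semicontinuous, $V\le\rho$, and $V=\rho$ outside a polar set $E$. By non-thinness,
\begin{equation}\label{thin}
V(\lambda)=\liminf_{\lambda'\to\lambda,\ \lambda'\notin E}\rho(\lambda'),
\end{equation}
and this holds with $\lambda'$ restricted to either side of $\lambda$. In particular $V$ does not depend on the chosen family and is defined on all of $I$. By \eqref{thin}, Theorem \ref{mainZ}(1) and Lemma \ref{finite}, we have $V(\lambda)\in\cV(\lambda)\cup\{\infty\}$.

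Suppose that $V(\lambda_0)=\infty$. Then $\rho\ge V>Nv_3$ near $\lambda_0$. By Theorem \ref{mainZ}(1), $Z$ vanishes for all $k$ on an open subset of $\mathcal A_X$, and hence on all of $\mathcal A_X$. This contradicts the hypothesis. So $V$ is finite.

To prove continuity, fix $\lambda_0$ and let $s>V(\lambda_0)$ lie outside the finite set $\cV(\lambda_0)$. By Lemma \ref{finite}, there are $\epsilon>0$ and an open interval $J_0\ni\lambda_0$ on which $\cV(\lambda)$ avoids $[s-\epsilon,s+\epsilon]$. The set $O=\{\lambda\in J_0\mid V(\lambda)>s\}$ is open, and $V>s+\epsilon$ on it. Suppose that $O$ is non-empty. Since $\lambda_0\notin O$, one of its components has an endpoint in $J_0$. By \eqref{thin} this endpoint belongs to $O$, which is impossible. Hence $V\le s$ on $J_0$. So $V$ is upper semicontinuous, and therefore continuous.

Finally, $I$ is bounded and $D$ is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. So $\{(\lambda,s)\mid\lambda\in I,\ s\in\cV(\lambda)\}$ is definable, and its fibres are finite. By analytic cell decomposition \cite{DM}, after removing finitely many points from $I$ this set is, over each remaining interval, a finite union of disjoint analytic graphs. The continuous function $V$ follows one of these graphs on each interval.
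\end{proof}

\begin{proof}[Proof of Corollary \ref{persist}]
By the implicit function theorem $z(\lambda)$ is analytic in $\lambda$. It is geometric on an open subinterval, where \eqref{oneterm} holds by Proposition \ref{strict}. In particular Theorem \ref{mainV} applies. Let $J'\subset J$ be a maximal open interval on which \eqref{oneterm} holds, and suppose that it has an endpoint $\lambda_1\in J$.

By \eqref{thin}, $V(\lambda_1)=\Vol(z(\lambda_1))$. By hypothesis, $\sigma=V(\lambda_1)/2\pi$ is a Morse level for $\alpha(\lambda_1)$. Since $\rho\ge V$ and $V$ is continuous, Proposition \ref{expansion} applies to $\alpha(\lambda)$ for all $\lambda$ near $\lambda_1$. All the solutions $z^m$ that occur are equal to $z(\lambda)$. Hence
$$|\mathscr Z_\hbar(X,\alpha(\lambda))|=e^{-k\Vol(z(\lambda))/2\pi}\,|T_\lambda(k)+O(\hbar)|,$$
where $T_\lambda(k)$ is a finite sum of terms $Ae^{isk}$ with $A\in\C$ and $s\in\R$ analytic in $\lambda$.

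For $\lambda\in J'$, the almost periodic function $|T_\lambda(k)|^2$ tends to $C_X^2\,\mathrm a(z(\lambda),\alpha(\lambda))^2$ as $k\to\infty$. So it equals this value for every $k$. Both sides are real-analytic in $\lambda$, and therefore the equality holds on a neighbourhood of $\lambda_1$. Then \eqref{oneterm} holds there too, which contradicts the maximality of $J'$. Thus $J'=J$.
\end{proof}

\end{document}
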